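\documentclass{scrartcl}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\TPS}{\mathrm{TPS}}

\title{Pareto Optimal Allocations with Approximate Share Guarantees are NP-Hard to Compute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For indivisible goods and additive valuations, there is always a Pareto optimal allocation that gives each agent half of her truncated proportional share. Babaioff, Ezra, and Feige left open whether one can be found in polynomial time. We show that this task is NP-hard. The same holds for every constant fraction $\alpha>\frac12$ of the maximin share. For fractions close to $1$, even approximate Pareto optimality is NP-hard to achieve. Hence the approximation scheme of Kulkarni, Mehta, and Taki does not extend to arbitrarily many agents unless P$=$NP, even when all items are goods. For chores, we prove hardness for every factor below $\frac32$.
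\end{abstract}

\section{Introduction}
When indivisible goods are divided among agents with additive valuations, fairness is often expressed by a \emph{share}. This is a target value that depends only on the agent's own valuation and on the number of agents. The best known example is the maximin share (MMS) \cite{Bud11}. It cannot always be met \cite{KPW18}, but it can be approximated well in polynomial time. Every agent can be given $\frac79$ of her MMS \cite{HZ25}, and even a $1-\varepsilon$ fraction if there are sufficiently many agents \cite{LLT26}. Every agent can also be given half of a larger share, the truncated proportional share (TPS) \cite{BEF22}.

The standard efficiency requirement is Pareto optimality (PO). On its own it is easy to meet, by giving each good to an agent who values it most. It is also compatible with every feasible share guarantee, because a Pareto improvement lowers nobody's value. This existence argument does not yield an efficient algorithm. Whether approximate share guarantees and PO can be obtained together in polynomial time was asked for the MMS by Kulkarni, Mehta, and Taki \cite{KMT21}, and for half of the TPS by Babaioff, Ezra, and Feige \cite{BEF22}.

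\paragraph{Contribution.} We prove that it is NP-hard to compute a PO allocation that gives every agent half of her TPS, which settles the second question. We prove the same for an $\alpha$ fraction of the MMS, for every fixed $\alpha>\frac12$, and for ordinal approximations of the MMS. So unless P$=$NP, none of the polynomial-time guarantees above can be combined with PO. We also rule out an approximation scheme that relaxes both MMS and PO when the number of agents is unbounded, and we give an analogous hardness result for exact PO with chores. The case of MMS fractions $\alpha\le\frac12$ remains open.

\paragraph{Related Work.} Approximations of the MMS have a long history \cite{KPW18,GHS18,HZ25}. Recently, Feige and Grinberg \cite{FG26} and Lin et al.\ \cite{LLT26} independently showed that the achievable fraction tends to $1$ as the number $n$ of agents grows. Every agent can also receive her maximin share for $n+O(\log^2 n)$ bundles \cite{FG26}. For chores, the factor $\frac{13}{11}$ is achievable \cite{HS23}. Deciding whether an exact MMS allocation exists is $\Delta_2^P$-complete \cite{GS26}, and checking whether a given allocation is PO is coNP-complete \cite{KBKZ09,ABL19}.

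Less is known about shares in combination with PO. Maximizing Nash welfare gives PO and a $\Theta(1/\sqrt n)$ fraction of the MMS \cite{CKM19}, but is NP-hard. Efficient algorithms for fair and PO allocations usually certify the stronger fractional version of PO \cite{BKV18,AMS20}. That version is incompatible with a $(1+\varepsilon)/n$ fraction of the MMS \cite{BEF22}. Closest to our work, Kulkarni, Mehta, and Taki \cite{KMT21} give an approximation scheme for MMS and PO with constantly many agents. They also prove hardness for unboundedly many agents, but that proof needs a mixture of goods and chores. Conitzer, Freeman, and Shah \cite{CFS17} show that a weaker share is NP-hard to combine with PO in public decision making, whereas for private goods it can be combined with PO in polynomial time.

These results do not exclude an algorithm that finds \emph{some} PO allocation of goods with a constant fraction of the MMS or TPS. To exclude one, we adapt the method by which Dong \cite{Don26} proved that PO and justified representation are NP-hard to combine in committee elections. There, fairness fixes all utilities up to a small excess, and fill-up candidates can reproduce any such excess. Pareto optimality then forces the output to contain a nearly complete solution of a hard problem. We combine this with the three-dimensional matching gadget that Lenstra, Shmoys, and Tardos \cite{LST90} used for scheduling, and Bez\'akov\'a and Dani \cite{BD05} for max-min allocation.

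\section{Preliminaries}
An \emph{instance} consists of a set $N$ of $n$ \emph{agents}, a set $M$ of \emph{goods}, and a value $v_i(g)\ge 0$ for each $i\in N$ and $g\in M$. For $S\subseteq M$, we write $v_i(S)=\sum_{g\in S}v_i(g)$. An \emph{allocation} $A=(A_i)_{i\in N}$ is a partition of $M$, and an \emph{allocation rule} $f$ maps every instance to an allocation. We call $f$ \emph{NP-hard to compute} if an NP-hard problem can be decided in polynomial time using one evaluation of $f$.

We start with efficiency, including the relaxation used in \cite{BKV18,KMT21}.

\begin{definition}
Let $\delta\ge0$. An allocation $A$ is \emph{$\delta$-PO} if there is no allocation $B$ with $v_i(B_i)\ge(1+\delta)v_i(A_i)$ for all $i\in N$ and with strict inequality for some $i$. It is \emph{Pareto optimal (PO)} if it is $0$-PO.
\end{definition}

For $\delta>0$ this requirement is weak: it only excludes improvements that benefit all agents by a factor $1+\delta$. Next, we define the two shares.

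\begin{definition}[\cite{Bud11}]
For $d\in\mathbb N$, let $\MMS_i^d$ be the maximum of $\min_{j} v_i(P_j)$ over all partitions $(P_1,\dots,P_d)$ of $M$. The \emph{maximin share} of $i$ is $\MMS_i=\MMS_i^n$. An allocation $A$ is \emph{$\alpha$-MMS} if $v_i(A_i)\ge\alpha\,\MMS_i$ for all $i$, and \emph{MMS} if this holds for $\alpha=1$. It is \emph{1-out-of-$d$ MMS} if $v_i(A_i)\ge\MMS_i^d$ for all $i$.
\end{definition}

\begin{definition}[\cite{BEF22}]
The \emph{truncated proportional share} $\TPS_i$ is the largest $t$ with $\sum_{g\in M}\min(v_i(g),t)=nt$. An allocation $A$ is \emph{$\alpha$-TPS} if $v_i(A_i)\ge\alpha\,\TPS_i$ for all $i$.
\end{definition}

It always holds that $\frac12\TPS_i\le\MMS_i\le\TPS_i$ \cite{BEF22}. Babaioff, Ezra, and Feige compute a lottery over $\frac12$-TPS allocations in polynomial time. They observe that replacing each of these allocations by a Pareto improvement makes the lottery ex-post PO, and they add:
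\begin{quote}
It is not clear whether this reallocation can be done in polynomial time. \cite{BEF22}
\end{quote}
We show that it cannot unless P$=$NP, and that no other method finds even a single allocation that is $\frac12$-TPS and PO in polynomial time.

Finally, in an instance with \emph{chores}, agents have additive costs $c_i\ge0$ instead of values. Here $\MMS_i$ is the minimum of $\max_j c_i(P_j)$ over all partitions into $n$ bundles, and $A$ is $\alpha$-MMS if $c_i(A_i)\le\alpha\,\MMS_i$ for all $i$. An allocation is PO if no other allocation lowers some agent's cost without raising any agent's cost.

\section{Main Results}
In all three theorems, the rule only has to succeed on instances that admit an MMS allocation. Such rules exist, since an MMS allocation can be Pareto improved until it is PO.

\begin{theorem}\label{thm:main}
There is a constant $\gamma>0$ with the following property. Fix one of the guarantees
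\begin{itemize}
\item[(a)] $(\frac12-\gamma)$-TPS,
\item[(b)] $\alpha$-MMS, for a constant $\alpha\in(\frac12,1]$,
\item[(c)] 1-out-of-$\lfloor(1+\gamma)n\rfloor$ MMS.
\end{itemize}
Every rule that returns a PO allocation with this guarantee whenever an MMS allocation exists is NP-hard to compute.
\end{theorem}

Part (a) covers $\frac12$-TPS. It also covers lotteries, because an algorithm that lists or samples the support of a lottery produces an allocation from it. The hard instances use only four values, all positive integer constants, so a pseudo-polynomial algorithm is excluded as well. For $\frac79$-MMS, the values $2,3,4,6$ suffice.

For guarantees close to the full MMS, relaxing efficiency does not help.

\begin{theorem}\label{thm:approx}
There are constants $\gamma,\delta>0$ with the following property. Fix one of the guarantees $(1-\gamma)$-MMS and 1-out-of-$\lfloor(1+\gamma)n\rfloor$ MMS. Every rule that returns a $\delta$-PO allocation with this guarantee whenever an MMS allocation exists is NP-hard to compute.
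\end{theorem}

Kulkarni, Mehta, and Taki \cite{KMT21} ask for an algorithm that, for fixed $\varepsilon,\delta>0$, finds an $(\alpha-\varepsilon)$-MMS and $\delta$-PO allocation in polynomial time whenever an $\alpha$-MMS allocation exists. They give one for constantly many agents. By Theorem~\ref{thm:approx}, there is none for goods and arbitrarily many agents unless P$=$NP.

\begin{theorem}\label{thm:chores}
Fix $\alpha\in[1,\frac32)$. Every rule for chores that returns an $\alpha$-MMS and PO allocation whenever an MMS allocation exists is NP-hard to compute.
\end{theorem}

All three theorems follow from one construction. We describe it, prove two lemmas about it, and then choose its parameters for each theorem.

\medskip
\textbf{The reduction problem.} An instance of \textsc{3-Dimensional Matching (3DM)} consists of disjoint sets $X,Y,Z$ of size $q$ and a set $N\subseteq X\times Y\times Z$ of $n$ triples. A \emph{matching} is a set of pairwise disjoint triples, and it is \emph{perfect} if it has $q$ triples.

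We use the following theorem of Petrank \cite{Pet94}. There are constants $\varepsilon>0$ and $\Delta$ such that, among instances in which each element lies in at most $\Delta$ triples, it is NP-hard to distinguish those with a perfect matching from those in which every matching has at most $(1-\varepsilon)q$ triples.

Fix an integer $r\ge2$ with $r>\Delta/\varepsilon$. Since $n\le\Delta q$, we have $n/r<\varepsilon q$. It is therefore NP-hard to distinguish between
\begin{itemize}
\item \emph{YES instances}, which have a perfect matching, and
\item \emph{NO instances}, in which every matching has fewer than $q-n/r$ triples.
\end{itemize}
We may assume that $2r$ divides $n$, because taking $2r$ disjoint copies preserves both cases. We may also assume that each $x\in X$ lies in $n_x\ge1$ triples, as otherwise there is no perfect matching. Throughout, we set
\[
\gamma=\frac{1}{8r+2}.
\]

\textbf{Building a fair division instance.} The construction has integer parameters $K,L\ge1$ and $s\ge0$. The agents are the $n$ triples. Each good $g$ has a \emph{size} $\sigma(g)$, and $\sigma(S)$ denotes the total size of a set $S$. We create
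\begin{itemize}
\item for each $x\in X$, exactly $n_x-1$ \emph{$x$-goods} of size $2L$,
\item for each element of $Y\cup Z$, one \emph{element good} of size $L$, named after that element,
\item $s$ \emph{fill-up goods} of size $1$.
\end{itemize}
Agent $i=(x,y,z)$ \emph{likes} the $x$-goods, the element goods $y$ and $z$, and all fill-up goods. Her values are
\[
v_i(g)=\begin{cases}(K+1)\,\sigma(g)&\text{if $i$ likes $g$,}\\ K\,\sigma(g)&\text{otherwise.}\end{cases}
\]
There are $n-q$ goods of size $2L$ and $2q$ element goods. Together they can be split into $n$ bundles of size $2L$, which we call the \emph{base bundles}. In particular, $\sigma(M)=2Ln+s$.

The \emph{waste} $\omega(A)$ of an allocation $A$ is the total size of the goods held by agents who do not like them. Thus,
\begin{equation}\label{eq:welfare}
\sum_{i\in N}v_i(A_i)=(K+1)(2Ln+s)-\omega(A).
\end{equation}

The first lemma says that, in a YES instance, any excess over size $2L$ can be reproduced without waste.

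\begin{lemma}\label{lem:fill}
Suppose there is a perfect matching, and let $(e_i)_{i\in N}$ be non-negative integers with $\sum_i e_i\le s$. Then there is an allocation $B$ with $\omega(B)=0$ and $\sigma(B_i)\ge2L+e_i$ for all $i\in N$.
\end{lemma}
\begin{proof}
Give each agent $(x,y,z)$ of the perfect matching the goods $y$ and $z$. This allocates every element good exactly once. For each $x\in X$, exactly $n_x-1$ agents containing $x$ are not in the matching, and we give each of them one $x$-good. Now every agent holds liked goods of total size $2L$. Finally, give $e_i$ fill-up goods to each agent $i$, and distribute the remaining ones arbitrarily. All agents like these goods.
\end{proof}

Conversely, we can read a matching off any allocation $A$. For each $x\in X$, there are $n_x$ agents containing $x$ but only $n_x-1$ $x$-goods. So we can pick an agent $i_x=(x,y,z)$ who holds no $x$-good. Let $R(A)$ be the set of those agents $i_x=(x,y,z)$ who hold both $y$ and $z$. These triples have distinct first coordinates, and each element good has only one owner. Hence $R(A)$ is a matching, and it can be computed in polynomial time.

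\begin{lemma}\label{lem:decode}
If $\sigma(A_i)\ge2L$ for all $i\in N$, then $\lvert R(A)\rvert\ge q-\frac{s+\omega(A)}{L}$.
\end{lemma}
\begin{proof}
Let $i_x\notin R(A)$. This agent holds no $x$-good and at most one of her two liked element goods. Since her bundle has size at least $2L$, it contains fill-up goods and goods she does not like of total size at least $L$. Over all agents, such goods have total size $s+\omega(A)$. Hence at most $(s+\omega(A))/L$ of the $q$ agents $i_x$ lie outside $R(A)$.
\end{proof}

\textbf{The test.} In each proof below, we build the instance, let $A$ be the allocation returned by the given rule, and accept if and only if $\lvert R(A)\rvert\ge q-n/r$. The parameters $K$ and $L$ are constants and $s=O(n)$, so the reduction takes polynomial time. As $R(A)$ is a matching, the test rejects every NO instance, whatever the rule returns. It remains to show that it accepts every YES instance.

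\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $L=1$ and $s=n/r$, which is even and smaller than $n$. In case (a), set $K=4r+2$. In case (b), let $K$ be an integer with $K>1/(2\alpha-1)$. In case (c), set $K=2$. Consider a YES instance.

\textbf{An MMS allocation exists.} Since $\sigma(M)=2n+s<3n$, every partition into $n$ bundles has a bundle of size at most $2$. Hence $\MMS_i\le2(K+1)$ for all $i$. Lemma~\ref{lem:fill}, applied with all $e_i=0$, gives every agent at least this value. Therefore, the output $A$ is PO and meets the chosen guarantee.

\textbf{Fairness forces size at least $2$.} We claim that $v_i(A_i)>K+1$ for all $i$.

In case (a), let $t=K(2+\frac1r)$. Every good satisfies $K\sigma(g)\le2K\le t$ and $K\sigma(g)\le v_i(g)$. Thus,
\[
\sum_{g\in M}\min(v_i(g),t)\ \ge\ K\sigma(M)\ =\ nt.
\]
The continuous function $\tau\mapsto\sum_g\min(v_i(g),\tau)-n\tau$ is therefore non-negative at $t$, and it is negative for large $\tau$. So $\TPS_i\ge t$. As $\frac12-\gamma=\frac{2r}{4r+1}$, we obtain
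\[
v_i(A_i)\ \ge\ \frac{2r}{4r+1}\cdot\frac{2r+1}{r}\,K\ =\ K+\frac{K}{4r+1}\ >\ K+1.
\]

In case (b), the base bundles show that $\MMS_i\ge2K$. Hence $v_i(A_i)\ge2\alpha K>K+1$.

In case (c), the base bundles and pairs of fill-up goods form $n+\frac{n}{2r}\ge(1+\gamma)n$ disjoint bundles of size $2$. Hence $v_i(A_i)\ge2K>K+1$.

This proves the claim. A bundle of size at most $1$ is worth at most $K+1$, so $\sigma(A_i)\ge2$ for all $i$.

\textbf{Pareto optimality forces zero waste.} The integers $e_i=\sigma(A_i)-2$ are non-negative and sum to $s$. Let $B$ be the allocation that Lemma~\ref{lem:fill} provides for them. For every agent $i$,
\[
v_i(B_i)\ =\ (K+1)\,\sigma(B_i)\ \ge\ (K+1)\,\sigma(A_i)\ \ge\ v_i(A_i).
\]
The last inequality is strict if $A_i$ contains a good that $i$ does not like. Since $A$ is PO, this happens for no agent, so $\omega(A)=0$. Lemma~\ref{lem:decode} now gives $\lvert R(A)\rvert\ge q-s=q-n/r$, and the test accepts.
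\end{proof}

For approximate Pareto optimality, this argument is not enough. An agent who holds only liked goods gains nothing from $B$, whereas a violation of $\delta$-PO requires all agents to gain. We therefore make the fill-up goods small and numerous, and use them to spread the recovered waste over all agents.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Set
\[
K=8r,\qquad h=2(K+1),\qquad L=2rh,\qquad s=hn,\qquad \delta=\frac{1}{2L+h}.
\]
Consider a YES instance.

\textbf{An MMS allocation exists.} We have $\MMS_i\le v_i(M)/n\le(K+1)(2L+h)$. Lemma~\ref{lem:fill}, applied with all $e_i=h$, gives every agent at least this value. Therefore, the output $A$ is $\delta$-PO and meets the chosen guarantee.

\textbf{Fairness bounds all values from below.} We claim that
\begin{equation}\label{eq:floor}
v_i(A_i)\ \ge\ 2L(K+1)\qquad\text{for all } i\in N.
\end{equation}
Note that $2L(K+1)=4rh(8r+1)$.

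Suppose first that $A$ is $(1-\gamma)$-MMS. Adding $h$ fill-up goods to each base bundle shows that $\MMS_i\ge K(2L+h)=8r(4r+1)h$. Multiplying by $1-\gamma=\frac{8r+1}{8r+2}$ gives \eqref{eq:floor}.

Suppose instead that $A$ is 1-out-of-$\lfloor(1+\gamma)n\rfloor$ MMS. Add $h/2$ fill-up goods to each base bundle, so that it has size $2L+h/2=(8r+1)h/2$. The other $hn/2$ fill-up goods suffice for $\lfloor n/(8r+1)\rfloor\ge\lfloor\gamma n\rfloor$ further bundles of that size. Each of these bundles is worth at least $K(8r+1)h/2=4rh(8r+1)$ to every agent, which again gives \eqref{eq:floor}.

Since $v_i(A_i)\le(K+1)\sigma(A_i)$, inequality \eqref{eq:floor} implies that $\sigma(A_i)\ge2L$ for all $i$.

\textbf{Approximate Pareto optimality forces small waste.} Assume for a contradiction that $\omega(A)\ge hn$. Define
\[
e_i=\left\lfloor\frac{(1+\delta)\,v_i(A_i)}{K+1}\right\rfloor+1-2L.
\]
By \eqref{eq:floor}, these integers are non-negative. By \eqref{eq:welfare} and the choice of $h$,
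\[
\sum_{i\in N}\frac{v_i(A_i)}{K+1}\ =\ (2L+h)n-\frac{\omega(A)}{K+1}\ \le\ (2L+h)n-2n.
\]
Multiplying this sum by $1+\delta$ increases it by at most $\delta(2L+h)n=n$. Hence,
\[
\sum_{i\in N}e_i\ \le\ \bigl((2L+h)n-n\bigr)+n-2Ln\ =\ hn\ =\ s.
\]
So Lemma~\ref{lem:fill} provides an allocation $B$ with
\[
v_i(B_i)\ \ge\ (K+1)(2L+e_i)\ >\ (1+\delta)\,v_i(A_i)\qquad\text{for all } i\in N.
\]
This contradicts that $A$ is $\delta$-PO. Thus $\omega(A)<hn$. Lemma~\ref{lem:decode} gives $\lvert R(A)\rvert\ge q-2hn/L=q-n/r$, and the test accepts.
\end{proof}

Both lemmas refer only to sizes and liked items, so they apply to chores without change.

\begin{proof}[Proof of Theorem~\ref{thm:chores}]
Set $L=1$ and $s=0$, and let $K$ be an integer with $K>2\alpha/(3-2\alpha)$. Treat the items as chores, with $c_i(g)=K\sigma(g)$ if $i$ likes $g$ and $c_i(g)=(K+1)\sigma(g)$ otherwise. Averaging shows that $\MMS_i\ge2K$, and the base bundles show that $\MMS_i\le2(K+1)$.

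Consider a YES instance. Since $\sigma(M)=2n$, Lemma~\ref{lem:fill} gives an allocation $B$ in which every agent holds liked chores of total size exactly $2$. Her cost is $2K$, so $B$ is an MMS allocation. Therefore, the output $A$ is $\alpha$-MMS and PO.

A bundle of size at least $3$ costs at least $3K>2\alpha(K+1)\ge\alpha\,\MMS_i$. So all bundles of $A$ have size at most $2$, and hence exactly $2$. It follows that $c_i(A_i)\ge2K=c_i(B_i)$ for all $i$, with strict inequality if $i$ holds a chore she does not like. As $A$ is PO, we get $\omega(A)=0$. By Lemma~\ref{lem:decode}, $\lvert R(A)\rvert=q$, and the test accepts.
\end{proof}

\begin{remark}
Petrank's theorem is not needed for $\frac12$-TPS, for Theorem~\ref{thm:main}(b), or for Theorem~\ref{thm:chores}. The NP-hardness of ordinary 3DM \cite{Kar72} suffices. For the last two results, take $s=0$; then $R(A)$ is perfect in a YES instance. For $\frac12$-TPS, start from two disjoint copies of a 3DM instance, and take $L=s=1$ and $K=2n+1$. Then $\frac12\TPS_i\ge K+\frac{K}{2n}>K+1$, and the proof of Theorem~\ref{thm:main} gives $\lvert R(A)\rvert\ge q-1$. So $R(A)$ contains a perfect matching of one of the two copies.
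\end{remark}

\begin{remark}
The use of fill-up objects to restore a utility vector, and the pigeonhole argument over copies, come from Dong \cite{Don26}, who credits the fill-up gadget to Jin, Liu, and Tao \cite{JLT26}. The proofs of Theorems~\ref{thm:main} and~\ref{thm:chores} also use a familiar principle: if one outcome is weakly better for everybody than all outcomes under consideration, then a PO outcome must match it (see, e.g., \cite{ABH13}).
\end{remark}

\begin{remark}
We do not determine the complexity of PO together with $\alpha$-MMS for constants $\alpha\le\frac12$. Theorem~\ref{thm:main}(a) does not cover this case, because the TPS can exceed the MMS. Fractions of the TPS below $\frac12-\gamma$ also remain open. For chores, the open range is $[\frac32,2)$. Indeed, an allocation that is PO and proportional up to one chore can be computed in polynomial time \cite{AMS20}. Such an allocation is $2$-MMS, since neither $c_i(M)/n$ nor the cost of a single chore exceeds $\MMS_i$.
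\end{remark}

\end{document}
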